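\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\bf An elementary solution of the\\ open harmonic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the open symmetric harmonic process, a chain of $N$ sites that exchanges piles of particles with two reservoirs. Frassek and Giardin\`a computed all factorial moments of its steady state by means of duality and the Quantum Inverse Scattering Method. We give a short, self-contained proof of their formula for every $N$, every real spin $s>0$ and all reservoir densities. There are two steps: i) a known mixture of product measures is shown to be stationary, because the generating function of its master equation is a sum of $N$ integrals, each of which changes sign under an inversion $y\mapsto pq/y$; ii) the moments of the mixture are read off from those of independent Beta variables. The proof needs no dual process, no hidden parameter process, no Lie algebra and no hypergeometric summation.
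\end{abstract}

\section{Introduction}

A chain of interacting particles whose ends touch reservoirs of different densities settles into a steady state that carries a current. Detailed balance is then lost, and with it the usual way of writing down the invariant measure. When the steady state also has long-range correlations, explicit formulas are rare. The classical example is the exclusion process \cite{DEHP}.

\medskip
The {\em open symmetric harmonic process}, introduced by Frassek, Giardin\`a and Kurchan \cite{FGK}, is an example with unbounded occupation numbers. It depends on a parameter $s>0$, called the spin. For $s=1/2$ the rules are as follows:
\begin{itemize}
\item a site holding at least $k$ particles sends $k$ of them to each of its two neighbours at rate $1/k$, and particles sent to a reservoir disappear;
\item the left and right reservoirs send $k$ particles to the adjacent site at rates $\beta_L^k/k$ and $\beta_R^k/k$.
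\end{itemize}
Frassek and Giardin\`a \cite{FG} found a closed formula for all factorial moments of the steady state. The steady state was later identified as a mixture of products of Negative Binomial laws \cite{CFGGT,CFFGR}, and further derivations followed \cite{GRT,F,T}.

\medskip
Our aim is to prove the formula of \cite{FG}, in full generality, from the binomial series, the logarithmic series, the Beta integral and {\em one change of variable}. The mechanism can be seen on a single site. A Negative Binomial law with parameter $\theta$ has generating function $y^{-2s}$, where $y=1+(1-z)\theta$. Under the dynamics this function changes at rate $y^{-2s}\log(y^2/pq)$, where $p$ and $q$ are the values of $y$ at the two reservoir densities. If $\theta$ is drawn from a Beta$(2s,2s)$ law between these densities, the average rate of change is proportional to
\[
\int_p^q \Big(p+q-y-\frac{pq}{y}\Big)^{2s-1}\,\log\frac{y^2}{pq}\;\frac{dy}{y}\,.
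\]
This is zero, because $y\mapsto pq/y$ reverses its sign. A longer chain gives one such integral for each site, with the two neighbours in the role of the reservoirs.

\paragraph{Organization of the article.}
Section~\ref{sec:model} contains the definitions, the statements and a comparison with earlier proofs. In Section~\ref{sec:inversion} we average the generator over a product measure and establish the inversion symmetry. The results are deduced in Section~\ref{sec:proofs}.

\section{Model and results}
\label{sec:model}

Fix an integer $N\ge1$ and real numbers $s>0$ and $\beta_L,\beta_R\in(0,1)$. The reservoir densities are
\[
\rho_L=\frac{\beta_L}{1-\beta_L}\,,\qquad\qquad \rho_R=\frac{\beta_R}{1-\beta_R}\,.
\]
Configurations are vectors $m\in\N_0^N$, where $\N_0=\{0,1,2,\ldots\}$, and $|m|=m_1+\dots+m_N$. We write $\delta_1,\ldots,\delta_N$ for the unit vectors. The reservoirs carry the labels $0$ and $N+1$, and we put $\delta_0=\delta_{N+1}=0$. The symbol $\sum_{i\sim j}$ denotes a sum over the {\em ordered} pairs $i,j\in\{0,\ldots,N+1\}$ with $|i-j|=1$. Finally, $(c)_n=\Gamma(c+n)/\Gamma(c)$ is the rising factorial, and $0^0=1$.

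\subsection{Process definition}
\label{sec:def}

\begin{definition}[The process]
Let
\begin{equation}\label{eq:phi}
\varphi_s(k,n)=\frac1k\,\frac{\Gamma(n+1)\,\Gamma(n-k+2s)}{\Gamma(n-k+1)\,\Gamma(n+2s)}\qquad\text{for } 1\le k\le n,
\end{equation}
and $\varphi_s(k,n)=0$ for $k>n$. Define the rates
\[
r_0(k,m)=\frac{\beta_L^k}{k}\,,\qquad r_i(k,m)=\varphi_s(k,m_i)\quad(1\le i\le N),\qquad r_{N+1}(k,m)=\frac{\beta_R^k}{k}\,.
\]
The open symmetric harmonic process is the Markov chain on $\N_0^N$ with generator
\begin{equation}\label{eq:gen}
\mathscr{L}f(m)=\sum_{i\sim j}\sum_{k\ge1} r_i(k,m)\,\big[f(m-k\delta_i+k\delta_j)-f(m)\big].
\end{equation}
\end{definition}

This is the process of \cite[Definition 2.1]{FG}, with the boundary terms written as jumps to and from $0$ and $N+1$. We denote by $R(m)=\sum_{i\sim j}\sum_{k\ge 1} r_i(k,m)<\infty$ the total jump rate, and by $L(m,m')$ the matrix of $\mathscr L$, so that $L(m,m)=-R(m)$.

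\begin{definition}[Stationary state and scaled factorial moments]
A stationary state is a probability distribution $\mu$ on $\N_0^N$ that solves the master equation $\mu L=0$. Its scaled factorial moments are
\begin{equation}\label{eq:G}
G(\xi)=\sum_{m\in\N_0^N}\mu(m)\prod_{i=1}^N\frac{m_i(m_i-1)\cdots(m_i-\xi_i+1)}{(2s)_{\xi_i}}\,,\qquad \xi\in\N_0^N.
\end{equation}
\end{definition}

\begin{remark}[Uniqueness]
The chain is irreducible, since single particles can enter, move and leave. It does not explode: injections occur at a constant finite rate and each brings finitely many particles, so during a bounded time interval the chain stays in a finite set. For an irreducible non-explosive chain, a probability distribution that solves $\mu L=0$ is the only such distribution, and it is invariant under the time evolution \cite[Theorems 3.5.3 and 3.5.5]{Norris}. It is therefore enough to exhibit one solution.
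\end{remark}

\subsection{Basic properties}

We record a few classical facts about two families of distributions.

\paragraph{Negative Binomial laws.}
For $t>0$ and $b=t/(1+t)$, let
\[
\nu_t(n)=\frac{(2s)_n}{n!}\,b^n(1-b)^{2s},\qquad n\in\N_0 .
\]
The binomial series, valid for $|z|<1/b$, and its $\ell$-th derivative at $z=1$ give
\begin{equation}\label{eq:nb}
\sum_{n\ge0}\nu_t(n)z^n=\big(1+(1-z)t\big)^{-2s},\qquad\quad
\sum_{n\ge0}\nu_t(n)\,\frac{n(n-1)\cdots(n-\ell+1)}{(2s)_\ell}=t^\ell .
\end{equation}
For a vector $\theta\in(0,\infty)^N$ we write $\nu_\theta(m)=\prod_{i=1}^N\nu_{\theta_i}(m_i)$.

\paragraph{Products of Beta variables.}
Put $c_i=2s(N+1-i)$ for $0\le i\le N$, so that $c_i+2s=c_{i-1}$. Let $B_1,\ldots,B_N$ be independent, with $B_i$ having density proportional to $u^{c_i-1}(1-u)^{2s-1}$ on $(0,1)$. We write $\E$ for the expectation over these variables. By the Beta integral,
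\begin{equation}\label{eq:beta}
\E[B_i^{\,n}]=\frac{(c_i)_n}{(c_{i-1})_n}\,.
\end{equation}
Set $V_0=1$, $V_i=B_1\cdots B_i$ for $1\le i\le N$, and $V_{N+1}=0$. Given $V_l=v_l$ for $l<i$, the density of $V_i$ on $(0,v_{i-1})$ is a constant times $(v_{i-1}-v_i)^{2s-1}\,v_i^{c_i-1}/v_{i-1}^{c_{i-1}-1}$. In the product over $i=1,\ldots,N$ the ratios telescope to $v_N^{2s-1}$. Hence $(V_1,\ldots,V_N)$ has the ordered Dirichlet density
\begin{equation}\label{eq:dir}
\text{const}\cdot\prod_{i=1}^{N+1}(v_{i-1}-v_i)^{2s-1},\qquad 1=v_0>v_1>\dots>v_N>v_{N+1}=0 .
\end{equation}
We define a random profile, running from $\Theta_0=\rho_L$ to $\Theta_{N+1}=\rho_R$, by
\begin{equation}\label{eq:Theta}
\Theta_i=\rho_R+(\rho_L-\rho_R)V_i\,,\qquad\qquad \Theta=(\Theta_1,\ldots,\Theta_N).
\end{equation}

\subsection{Main results}

The following is the main theorem of Frassek and Giardin\`a \cite[Theorem 2.7]{FG}.

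\begin{theorem}[Scaled factorial moments]\label{thm:main}
The process has a unique stationary state. For every $\xi\in\N_0^N$,
\begin{equation}\label{eq:main}
G(\xi)=\sum_{n=0}^{|\xi|}\rho_R^{|\xi|-n}(\rho_L-\rho_R)^n\,g_\xi(n),
\end{equation}
where
\begin{equation}\label{eq:g}
g_\xi(n)=\sum_{\substack{\eta\in\N_0^N\\ |\eta|=n}}\ \prod_{i=1}^N\binom{\xi_i}{\eta_i}\prod_{j=1}^{\eta_i}\frac{2s(N+1-i)-j+\sum_{k=i}^N\eta_k}{2s(N+1)-j+\sum_{k=i}^N\eta_k}\,.
\end{equation}
For $s=1/2$ this reduces to
\begin{equation}\label{eq:ghalf}
g_\xi(n)=\sum_{|\eta|=n}\ \prod_{i=1}^N\binom{\xi_i}{\eta_i}\frac{N+1-i}{N+1-i+\sum_{k=i}^N\eta_k}\,.
\end{equation}
\end{theorem}

The version in terms of positions, \cite[Corollary 2.8]{FG}, follows by relabelling the factors.

\begin{corollary}[Coordinate form]\label{cor:coord}
If $\xi=\delta_{x_1}+\dots+\delta_{x_{|\xi|}}$ with $1\le x_1\le\dots\le x_{|\xi|}\le N$, then
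\begin{equation}\label{eq:coord}
g_\xi(n)=\sum_{1\le i_1<\dots<i_n\le|\xi|}\ \prod_{\alpha=1}^n\frac{n-\alpha+2s(N+1-x_{i_\alpha})}{n-\alpha+2s(N+1)}\,.
\end{equation}
\end{corollary}

On the way to the theorem we give a direct proof of the mixture formula of \cite{CFGGT,CFFGR}.

\begin{proposition}[Stationary state]\label{prop:mix}
The probability distribution $\mu(m)=\E[\nu_\Theta(m)]$ solves $\mu L=0$.
\end{proposition}

\subsection{Discussion}

\paragraph{Comparison to the algebraic proofs.}
The proof in \cite{FG} writes the generator in terms of $\mathfrak{sl}(2)$ and constructs an absorbing dual process. It then verifies that a non-local charge, found by the Quantum Inverse Scattering Method, commutes with a conjugate of the generator. The moments come from a similarity transformation built from this charge, whose matrix elements are computed by a recursion. For $2s\in\N$, Frassek \cite{F} verified the solution through a matrix product algebra, using the local transformations of \cite{FG} and a ${}_4F_3$ summation. None of these steps is needed here.

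\paragraph{Comparison to the proofs by mixtures.}
Steady states with a random profile of parameters were proposed for the Kipnis--Marchioro--Presutti model in \cite{BDGJL} and established for it in \cite{DFG}. For the harmonic process there are four relevant works.
\begin{itemize}
\item Carinci, Franceschini, Gabrielli, Giardin\`a and Tsagkarogiannis \cite{CFGGT} proved Proposition~\ref{prop:mix} for $s=1/2$. This is the closest precedent. They take the generating function of the master equation and integrate over one parameter at a time, and we adopt that plan. Their last step uses that $\log y$ is a primitive of $y^{-2s}$, which is true only for $s=1/2$.
\item Carinci, Franceschini, Frassek, Giardin\`a and Redig \cite{CFFGR} found the mixture for general $s$. They deduce it from Theorem~\ref{thm:main}. The passage in the opposite direction by Beta integrals, which we carry out in Section~\ref{sec:proof-main}, is known from \cite{CFFGR,F}.
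\item Giardin\`a, Redig and van Tol \cite{GRT} derived the mixture for general $s$ without Theorem~\ref{thm:main}. They use duality to intertwine the particle system with a second Markov process, which moves the parameters $\theta_i$. They then find the stationary law of this hidden process on one site, and extend it to the chain by a spatial Markov property.
\item Van Tol \cite{T} showed, without duality and for a large class of zero-range models, that the generator averaged over a product measure splits into one-site generators. He obtains a stationarity criterion whose input is a solution of the one-site problem. Lemma~\ref{lem:avg} below amounts to this splitting evaluated on exponential functions, and it rests on the same identity \eqref{eq:shift}.
\end{itemize}

\paragraph{The role of the inversion.}
The statements above are thus known, and our contribution is the proof. Its new ingredient is the observation that, for every $s>0$, each one-site term is odd under $y\mapsto pq/y$ (Lemma~\ref{lem:inv}). This replaces the hidden process, its intertwining with the particle system and the determination of its stationary law. The substitution itself is classical, being the one behind Euler's transformation of the hypergeometric integral. We are not aware of an earlier use of it for this model.

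\paragraph{Scope.}
The argument concerns the steady state only. The similarity between the equilibrium and non-equilibrium generators in \cite{FG}, and the evolution of mixtures in time in \cite{GRT,T}, are separate results that it does not address.

\section{The master equation and its inversion symmetry}
\label{sec:inversion}

For $z\in(0,1)^N$, with the convention $z_0=z_{N+1}=1$, put
\[
f_z(m)=\prod_{i=1}^N z_i^{m_i},\qquad\qquad y_i(t)=1+(1-z_i)\,t\qquad(0\le i\le N+1).
\]

\begin{lemma}[Averaged generator]\label{lem:avg}
Let $\theta\in(0,\infty)^N$, and set $\theta_0=\rho_L$ and $\theta_{N+1}=\rho_R$. Then
\begin{align}
\sum_m\nu_\theta(m)\,R(m)&=\sum_{i\sim j}\log(1+\theta_i),\label{eq:rate}\\
\sum_m\nu_\theta(m)\,\mathscr{L}f_z(m)&=\Big(\prod_{l=1}^N y_l(\theta_l)^{-2s}\Big)\sum_{i=1}^N\log\frac{y_i(\theta_i)^2}{y_i(\theta_{i-1})\,y_i(\theta_{i+1})}\,.\label{eq:avg}
\end{align}
\end{lemma}

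\begin{proof}
Let $b_i=\theta_i/(1+\theta_i)$. The rate $r_i(k,m)$ vanishes unless $m=m'+k\delta_i$ with $m'\in\N_0^N$, and in that case
\begin{equation}\label{eq:shift}
\nu_\theta(m)\,r_i(k,m)=\nu_\theta(m')\,\frac{b_i^k}{k}\,.
\end{equation}
For $i\in\{0,N+1\}$ this is the definition of $r_i$. For the other $i$ it holds because \eqref{eq:phi} can be written as $\frac{(2s)_{n+k}}{(n+k)!}\,\varphi_s(k,n+k)=\frac1k\,\frac{(2s)_n}{n!}$.

Summing \eqref{eq:shift} over $m'$, $k$ and $i\sim j$ gives \eqref{eq:rate}. Since $0<f_z\le1$, the sums that follow therefore converge absolutely. A jump from $m'+k\delta_i$ to $m'+k\delta_j$ changes $f_z$ by $f_z(m')(z_j^k-z_i^k)$. So the pair $(i,j)$ contributes to the left side of \eqref{eq:avg} the amount
\[
\sum_{m'}\nu_\theta(m')f_z(m')\sum_{k\ge1}\frac{b_i^k}{k}\,(z_j^k-z_i^k)
=\Big(\prod_{l=1}^N y_l(\theta_l)^{-2s}\Big)\log\frac{1-b_iz_i}{1-b_iz_j}\,,
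\]
by \eqref{eq:nb}. The last logarithm equals $\log y_i(\theta_i)-\log y_j(\theta_i)$. Sum over $i\sim j$ and group the terms by the index of $y$. As $y_0=y_{N+1}=1$, the result is \eqref{eq:avg}.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inv}
For $s>0$ and $0<p<q$,
\begin{equation}\label{eq:inv}
\int_p^q\big[(y-p)(q-y)\big]^{2s-1}\,y^{-2s}\,\log\frac{y^2}{pq}\;dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely because $2s-1>-1$, and it equals
\[
\int_p^q\Big(p+q-y-\frac{pq}{y}\Big)^{2s-1}\,\log\frac{y^2}{pq}\;\frac{dy}{y}\,.
\]
The map $y\mapsto pq/y$ preserves the interval $(p,q)$, the measure $dy/y$ and the first factor. It reverses the sign of the logarithm.
\end{proof}

\section{Proof of the results}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:mix}: stationary state}

\begin{proof}
Every $\Theta_i$ lies between $\rho_L$ and $\rho_R$. Hence, by \eqref{eq:rate},
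\[
\sum_{m,m'}\mu(m)\,|L(m,m')|=2\sum_m\mu(m)R(m)<\infty .
\]
Thus $\mu L$ is absolutely summable, and Fubini's theorem together with \eqref{eq:avg} gives
\begin{equation}\label{eq:master}
\sum_{m}(\mu L)(m)\,f_z(m)=\sum_{i=1}^N\E\bigg[\Big(\prod_{l=1}^N y_l(\Theta_l)^{-2s}\Big)\log\frac{y_i(\Theta_i)^2}{y_i(\Theta_{i-1})\,y_i(\Theta_{i+1})}\bigg].
\end{equation}
The random variables on the right are bounded. We claim that each has mean zero. If $\rho_L=\rho_R$, the logarithms vanish identically.

If $\rho_L\ne\rho_R$, write the $i$-th expectation as an integral against \eqref{eq:dir}, and integrate first over $v_i\in(v_{i+1},v_{i-1})$. The variable $y=y_i(\Theta_i)$ is a non-constant affine function of $v_i$. It ranges over an interval $(p,q)$ whose endpoints are the positive numbers $y_i(\Theta_{i-1})$ and $y_i(\Theta_{i+1})$, in one order or the other. The factors that depend on $v_i$ are $y^{-2s}$, the logarithm $\log(y^2/pq)$, and
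\[
\big[(v_{i-1}-v_i)(v_i-v_{i+1})\big]^{2s-1}=\text{const}\cdot\big[(y-p)(q-y)\big]^{2s-1}.
\]
The integral over $v_i$ is therefore a multiple of \eqref{eq:inv}, which proves the claim.

So the power series on the left of \eqref{eq:master} vanishes for all $z\in(0,1)^N$, and its coefficients $(\mu L)(m)$ are all zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: factorial moments}
\label{sec:proof-main}

\begin{proof}
By Proposition~\ref{prop:mix} and the remark in Section~\ref{sec:def}, $\mu=\E[\nu_\Theta]$ is the unique stationary state. The terms in \eqref{eq:G} are non-negative, so the sum may be taken inside $\E$. Then \eqref{eq:nb} and the binomial expansion of \eqref{eq:Theta} give
\begin{equation}\label{eq:expand}
G(\xi)=\E\Big[\prod_{i=1}^N\Theta_i^{\xi_i}\Big]
=\sum_{\eta\le\xi}\rho_R^{|\xi|-|\eta|}(\rho_L-\rho_R)^{|\eta|}\;\E\Big[\prod_{i=1}^NV_i^{\eta_i}\Big]\prod_{i=1}^N\binom{\xi_i}{\eta_i},
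\end{equation}
where the sum is over $\eta\in\N_0^N$ with $\eta_i\le\xi_i$ for all $i$. Put $n_i=\eta_i+\dots+\eta_N$ and $n_{N+1}=0$. Since $\prod_iV_i^{\eta_i}=\prod_iB_i^{n_i}$, independence and \eqref{eq:beta} yield
\begin{equation}\label{eq:Vmom}
\E\Big[\prod_{i=1}^NV_i^{\eta_i}\Big]
=\prod_{i=1}^N\frac{(c_i)_{n_i}}{(c_{i-1})_{n_i}}
=\frac{1}{(c_0)_{n_1}}\prod_{i=1}^N\frac{(c_i)_{n_i}}{(c_i)_{n_{i+1}}}
=\prod_{i=1}^N\prod_{j=1}^{\eta_i}\frac{c_i-j+n_i}{c_0-j+n_i}\,.
\end{equation}
The second equality shifts the index in the denominators. For the third, write $(c_0)_{n_1}=\prod_{i}(c_0)_{n_i}/(c_0)_{n_{i+1}}$ and use $(c)_{n_i}/(c)_{n_{i+1}}=\prod_{j=1}^{\eta_i}(c-j+n_i)$ with $c=c_i$ and $c=c_0$.

Inserting \eqref{eq:Vmom} in \eqref{eq:expand} and collecting the terms with $|\eta|=n$ gives \eqref{eq:main} and \eqref{eq:g}. For $s=1/2$ we have $c_i=N+1-i$ and $(c_i)_{n_i}/(c_{i-1})_{n_i}=c_i/(c_i+n_i)$, so the first equality in \eqref{eq:Vmom} gives \eqref{eq:ghalf}.
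\end{proof}

\begin{remark}[Half-integer spin]
Whenever $2s\in\N$, the identity $(c_i)_{n_i}/(c_{i-1})_{n_i}=(c_i)_{2s}/(c_i+n_i)_{2s}$ turns \eqref{eq:Vmom} into a product of $2s$ fractions per site. This is the simplified form noted in \cite{FG}.
\end{remark}

\subsection{Proof of Corollary \ref{cor:coord}: coordinate form}

\begin{proof}
A choice of indices $i_1<\dots<i_n$ determines $\eta=\delta_{x_{i_1}}+\dots+\delta_{x_{i_n}}$, and each $\eta$ with $|\eta|=n$ arises from $\prod_i\binom{\xi_i}{\eta_i}$ choices. The $j$-th chosen particle at site $i$ has rank $\alpha=\eta_1+\dots+\eta_{i-1}+j$ among the chosen particles. For it, $x_{i_\alpha}=i$ and $n-\alpha=-j+\sum_{k=i}^N\eta_k$. Hence the factor labelled $\alpha$ in \eqref{eq:coord} is the factor labelled $(i,j)$ in \eqref{eq:g}.
\end{proof}

\end{document}
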